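# Escape rate and entropy production at absorbing boundaries of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vollmer, Mátyás and Tél found that the entropy production per particle of a multibaker chain with absorbing ends diverges logarithmically in the macroscopic limit. We determine this divergence for planar multibaker maps with a uniform drift and an arbitrary set of absorbing cells. Let $\kappa$ be the escape rate and $\ell$ the distance, in cells, over which a particle diffuses in time $1/\kappa$. Up to terms of order $\kappa$, the entropy production of the slowest mode lies between $\kappa\ln\ln\ell$ and $\kappa\ln\ell$, and both bounds are attained. Every connected absorber, however rough, attains the upper one at all Péclet numbers. For these absorbers we also derive the crossover to the regime in which a background density removes the divergence.

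## I. Introduction

In the escape-rate formalism [1], transport coefficients are read off from the rate $\kappa$ at which an open system empties through absorbing boundaries. An argument based on the conditionally invariant measure suggests that, for reversible dynamics, $\kappa$ is also the entropy production per particle [2]. Vollmer, Mátyás and Tél [3] showed that this argument misses a dominant boundary term. For a multibaker chain of length $L$ with cells of size $a$, they obtained the specific entropy production of the relaxation process,

$$P\approx\kappa\ln\frac La\quad({\rm Pe}\ll1),\qquad P\approx\kappa\ln\frac{L}{a\,{\rm Pe}}\quad({\rm Pe}\gg1),\tag{1}$$

where Pe is the Péclet number. They also showed that a background density $\rho_B$ replaces $L/a$ by a ratio of particle numbers.

These results rest on the explicit sinusoidal mode of the chain, which vanishes linearly at the ends. At a rough wall the density vanishes with an exponent that changes from point to point, and at an isolated trap it varies logarithmically. It is therefore not clear what survives of Eq. (1) in other geometries.

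In this paper the question is answered for all absorbers in the plane. The answer involves the diffusion coefficient $D$ and the escape rate only through the *decay length* $\ell\approx\sqrt{D/(\kappa a^2)}$, defined precisely in Eq. (8). For the slowest mode and $\rho_B=0$, every absorber obeys

$$\kappa\,(\ln\ln\ell-C)\;\le\;P\;\le\;\kappa\,(\ln\ell+C).\tag{2}$$

Both bounds are sharp up to the constant, and the upper one holds for every $\rho_B\ge0$. For every *connected* absorber and $\rho_B=0$,

$$P=\kappa\ln\ell+O(\kappa)=\frac\kappa2\ln\frac{D}{\kappa a^2}+O(\kappa).\tag{3}$$

For a connected absorber and any $\rho_B>0$,

$$P=\kappa\Big\langle\ln\min\Big(\ell,\frac{\rho}{\rho_B}\Big)\Big\rangle+O\big(\kappa\sqrt{\ln\ell}\,\big),\tag{4}$$

where the average is over the slowest mode. If $\rho\le\ell^{1-\eta}\rho_B$ everywhere, with $0<\eta<1$, the error in Eq. (4) is only $O(\kappa/\eta)$.

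Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ are absolute. They do not depend on the domain, the drift or the densities. We assume that $\ell$ exceeds an absolute constant, and we set $k_B=1$.

Sect. II recalls earlier work on irregular boundaries. The model is introduced in Sect. III. In Sect. IV the entropy production is written as an average over random walks, and the required properties of the slowest mode are established. Equations (2)–(4) are derived in Sect. V and compared with the chain in Sect. VI.

## II. Entropy production at irregular boundaries revisited

Since Ref. [3], divergences caused by transitions without a reverse have been studied in stochastic thermodynamics [4,5]. That work concerns how to define or regularize the entropy production, rather than its dependence on the shape of an absorber. Karamanos and collaborators [6] treated steady diffusion towards prefractal walls by an active-zone approximation and by finite elements. They were guided by Makarov's theorem, and describe their arguments as mainly heuristic.

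The closest rigorous results concern harmonic measure. In a simply connected plane domain it has dimension one (Makarov [7]), and in an arbitrary plane domain it has dimension at most one (Jones and Wolff [8]). Lawler [9] proved a lattice version of Makarov's theorem: the typical hitting probabilities of a connected set of radius $n$ equal $1/n$ up to factors $\exp[\pm(\ln n)^\alpha]$, for $\alpha>1/2$. Bounds for general lattice sets are given in Ref. [10]. These statements deal with unbiased motion from a fixed source. They do not reach the bounded error of Eq. (3), and they do not cover decaying modes.

We borrow three ideas from the mathematical literature:

- Makarov's treatment of $\ln|f'|$, for a conformal map $f$, as a martingale.
- The use of the logarithm of a gradient as a test function, due to Carleson [11] and to Jones and Wolff.
- The combination $|\nabla\varphi|^2+\lambda\varphi^2$ for an eigenfunction $\varphi$, introduced by Payne and Stakgold [12].

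None of the dimension theorems is assumed below.

## III. The planar multibaker map

### A. Evolution of the cell density

Cells of volume $a^2$ are labeled by $x\in\mathbb Z^2$, and $e$ runs over the four unit vectors. In a time unit $\tau$ the phase space of each cell is cut into five columns. The column of relative width $p_e$ is mapped onto a strip of relative height $p_{-e}$ in cell $x+e$. The remaining column, of width $p_0$, stays in its cell and keeps its volume. This is the map of Ref. [3] with a second pair of branches. We take

$$p_e=p\,e^{b\cdot e},\qquad Z=\sum_e e^{b\cdot e},\qquad p_0=1-pZ>0 .$$

In the macroscopic limit the diffusion coefficient is $D=pa^2/\tau$ and the drift is $v=2Db/a$.

The system is any finite set $\Omega$ of cells that is connected through nearest neighbors. Its complement $A$ is the *absorber*, on which the density is held at $\rho_B\ge0$. We call $A$ *connected* if any two of its cells can be joined by a chain of its cells touching at sides or corners. In other words, $\Omega$ has no holes. On $\Omega$ the cell densities evolve as

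$$\rho'_x=p_0\rho_x+\sum_e p_e\rho_{x-e}.\tag{5}$$

### B. Global entropy production

As in Ref. [3], the entropy produced in a cell is the change in the difference between its coarse-grained and its Gibbs entropy. The strip arriving from $x-e$ carries the density $(p_e/p_{-e})\rho_{x-e}$. The global rate is therefore

$$\Sigma=\frac{a^2}{\tau}\sum_{x\in\Omega}\Big[-\rho'_x\ln\frac{\rho'_x}{\rho_x}+\sum_ep_e\rho_{x-e}\ln\frac{p_e\rho_{x-e}}{p_{-e}\rho_x}\Big],\tag{6}$$

with $0\ln0=0$. Following the same reference, we subtract the drift contribution

$$\Sigma_d=\frac{a^2}{\tau}\sum_{x\in\Omega}\rho_x\sum_ep_e\ln\frac{p_e}{p_{-e}}$$

and study $P=(\Sigma-\Sigma_d)/\mathcal N$. Here $\mathcal N$ is the number of particles in excess of the background.

## IV. The slowest mode

### A. Escape rate and decay length

The long-time relaxation is governed by the Perron–Frobenius mode of Eq. (5). As in Ref. [3], we consider densities

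$$\rho_x=\rho_B+u_x,\qquad u_x=\frac{\mathcal N}{a^2}\,\psi(x).$$

The function $\psi$ is positive on $\Omega$, vanishes on $A$, has sum one, and satisfies

$$\sum_e e^{b\cdot e}\psi(x-e)=(Z-\mu)\,\psi(x),\qquad x\in\Omega.\tag{7}$$

The escape rate and the decay length are given by

$$e^{-\kappa\tau}=1-p\mu,\qquad\ell=\mu^{-1/2}.\tag{8}$$

Thus $D/(a^2\ell^2)=p\mu/\tau=\kappa\,[1+O(\ell^{-2})]$. We write $\langle F\rangle=\sum_x\psi(x)F(x)$, and denote by $d(x)$ the Euclidean distance from $x$ to $A$.

Let $\Delta F(x)=\sum_e[F(x+e)-F(x)]$. The function $\varphi=e^{-b\cdot x}\psi$ satisfies $\Delta\varphi=-\lambda\varphi$ on $\Omega$, with $\lambda=\mu-(Z-4)>0$. Since $Z-4\ge|b|^2$,

$$\lambda\le\ell^{-2},\qquad Z-4\le\ell^{-2},\qquad|b|\le\ell^{-1}.\tag{9}$$

Hence $e^{b\cdot x}$ varies by a bounded factor over distances of order $\ell$, whatever the Péclet number. The eigenvalue equation also gives $\varphi(x+e)\le4\varphi(x)$ for $x\in\Omega$.

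### B. Entropy production as an average over walks

Let $X_n$ be a walk that starts with distribution $\psi$ and takes the step $e$ with probability $e^{b\cdot e}/Z$. Let $T$ be the last time before it enters $A$, and put $X_*=X_T$. By Eq. (7), the probability of being at $x$ at a time $n\le T$ is $(1-\mu/Z)^n\psi(x)$. Consequently,

$$\mathbb E\sum_{n=0}^TF(X_n)=\frac Z\mu\langle F\rangle,\qquad{\rm Prob}(X_*=x)=\frac{\varepsilon(x)\psi(x)}{\mu},\tag{10}$$

where $\varepsilon(x)=\sum_{e:\,x+e\in A}e^{b\cdot e}$. Summing the increments of $F$ along the walk yields

$$\mathbb E\,[F(X_*)-F(X_0)]=\frac{\langle\mathcal LF\rangle}{\mu},\qquad\mathcal LF(x)=\sum_{e:\,x+e\in\Omega}e^{b\cdot e}\,[F(x+e)-F(x)].\tag{11}$$

The time $T$ is geometrically distributed, and the mean step is $O(1/\ell)$. Therefore

$$\mathbb E\,T^2\le C\ell^4,\qquad\mathbb E\,|X_*-X_0|^2\le C\ell^2.\tag{12}$$

We now evaluate Eq. (6). Put $J=p\mu\sum u=p\sum\varepsilon u$. The quantity $\tau(\Sigma-\Sigma_d)/a^2$ is the sum of

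$$I_1=\sum_{x\in\Omega}\rho'_x\ln\frac{\rho_x}{\rho'_x},\qquad I_2=\sum_{x\in\Omega,\,e}p_e(u_{x-e}-u_x)\,2b\cdot e,\qquad I_3=\sum_{x\in\Omega,\,e}p_e\rho_{x-e}\ln\frac{\rho_{x-e}}{\rho_x}.$$

The first term satisfies $0\le I_1\le\sum(\rho-\rho')=J$. In the second, everything cancels except the jumps into $A$, so $|I_2|\le2|b|J$.

In $I_3$ we split the prefactor as $\rho_{x-e}=u_{x-e}+\rho_B$. The part with $u$ equals $-p\sum u\,\mathcal L\ln\rho$, which is evaluated by Eq. (11). The part with $\rho_B$ equals $-p\rho_B\sum\varepsilon\ln(1+u/\rho_B)$ and lies between $-J$ and $0$. Altogether,

$$P=\frac{p\mu}{\tau}\,[\Lambda+O(1)],\qquad\Lambda=\mathbb E\,\ln\frac{\rho(X_0)}{\rho(X_*)}.\tag{13}$$

We write $\Lambda_0$ for the value at $\rho_B=0$, where $\rho$ may be replaced by $\psi$. It will turn out that $|\Lambda|\le\ln\ell+C$, so the prefactor in Eq. (13) may be replaced by $\kappa$.

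### C. Regularity of the mode

We use standard properties of the lattice Laplacian on a ball of radius $R$ in $\mathbb Z^3$ [13]. On the concentric ball of radius $R/2$, a positive harmonic function is comparable to its central value, and its differences of order $k$ are at most $C_kR^{-k}$ times that value. The central value of a non-negative subharmonic function is at most $C$ times its average over the ball.

Choose $\omega\ge0$ with $2\cosh\omega-2=\lambda$, so that $\omega\le1/\ell$. Then $\varphi(x)e^{\omega x_3}$ is harmonic on $\Omega\times\mathbb Z$ and subharmonic on all of $\mathbb Z^3$. Put $r=\min(d,\ell)$, and fix a large absolute constant $R_0$. If $r(x)\ge R_0$, the differences of $\varphi$ taken within four steps of $x$ obey

$$|\text{difference of order }k|\le C\varphi(x)\,r(x)^{-k},\qquad k=1,2,3.\tag{14}$$

Next, tile the lattice by squares $B$ of side $\lceil\ell\rceil$, and let $3B$ be the concentric square of three times the side. The mean-value inequality gives $\max_B\psi\le C\ell^{-2}\sum_{3B}\psi$. Hence the *envelope* $\bar\psi(x)=\max_y\psi(y)e^{-|x-y|/\ell}$ satisfies

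$$\bar\psi\ge\psi,\qquad\sum_x\bar\psi(x)\le C,\qquad\Big|\ln\frac{\bar\psi(x)}{\bar\psi(y)}\Big|\le\frac{|x-y|}{\ell}.\tag{15}$$

For random variables we write $\xi\simeq\xi'$ when $\mathbb E|\xi-\xi'|\le C$. Jensen's inequality gives $0\le\langle\ln(\bar\psi/\psi)\rangle\le C$. Together with Eqs. (12) and (15), this implies

$$\ln\frac{\psi(X_0)}{\psi(X_*)}\simeq\ln\frac{\bar\psi(X_*)}{\psi(X_*)}\ge0.\tag{16}$$

We also need a bound on the relative gradient $s(x)=\max_e|\varphi(x+e)/\varphi(x)-1|$. For $0\le z\le4$ one has

$$z^{3/2}\ge1+\tfrac32(z-1)+\tfrac3{16}(z-1)^2 .$$

Thus $\Delta\varphi^{3/2}\ge\varphi^{3/2}(\tfrac3{16}s^2-\tfrac32\lambda)$ on $\Omega$, while $\Delta\varphi^{3/2}\ge0$ on $A$. Multiply by a non-negative cutoff that equals one on $B$, is supported well inside $3B$, and has Laplacian $O(\ell^{-2})$. Summation by parts gives

$$\sum_{B\cap\Omega}\varphi^{3/2}s^2\le C\max_{3B}\varphi^{3/2}.$$

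Since $\varphi s^{4/3}=(\varphi^{3/2}s^2)^{2/3}$, Hölder's inequality and Eq. (9) yield

$$\sum_{B\cap\Omega}\psi s^{4/3}\le C\ell^{2/3}\max_{3B}\psi\le C\ell^{-4/3}\sum_B\bar\psi .$$

Summing over the squares, we obtain

$$\langle(\ell s)^{4/3}\rangle\le C.\tag{17}$$

### D. Weight of the boundary layer

Let $1\le R\le\ell$. An unbiased walk visits a given site at distance at most $R$ within $CR^2$ steps with probability at least $c/\ln2R$. Indeed, by the local limit theorem, the expected number of visits is at least $c$, and it is at most $C\ln2R$ given that a visit occurs.

With probability at least $c$, the walk also closes a circuit around the disc of radius $R$ about its starting point, within $CR^2$ steps and without moving farther than $CR$. A connected absorber that meets this disc must meet the circuit.

The drift multiplies the probability of a path of $n$ steps and displacement $z$ by $e^{b\cdot z}(4/Z)^n$. By Eq. (9), this factor is at least $c$ for the paths just described. On the other hand, the walk started from $\psi$ is absorbed within $n$ steps with probability at most $n\mu/Z$. Comparing these estimates gives

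$$\langle\mathbf 1_{d\le R}\rangle\le\begin{cases}C\mu R^2\ln2R&\text{for any absorber},\\ C\mu R^2&\text{for a connected absorber}.\end{cases}\tag{18}$$

For $R>\ell$ these bounds are trivial. Summation over dyadic values of $R$ shows that every absorber satisfies

$$\langle d^{-7/3}\rangle\le C\mu .\tag{19}$$

For a connected absorber one has in addition

$$\langle d^{-1}\rangle\le C/\ell,\qquad\langle d^{-2}\rangle\le C\mu\ln\ell,\qquad\ln d(X_0)\simeq\ln\ell.\tag{20}$$

The last relation follows from the first, together with $d(X_0)\le|X_*-X_0|+1$ and Eq. (12).

## V. Boundary contributions to the entropy production

### A. The weakest divergence

Let $x\in\Omega$ be adjacent to $\zeta\in A$, and let $\Phi$ be the maximum of $\varphi$ over $|y-\zeta|\le\ell+1$. The function

$$\varphi(y)+\frac{\Phi\,|y-\zeta|^2}{4\ell^2}$$

is subharmonic for $|y-\zeta|\le\ell$. It vanishes at $\zeta$ and is at most $2\Phi$ on the outer boundary of this disc.

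We compare it with the lattice potential kernel centered at $\zeta$. This kernel is harmonic away from $\zeta$, vanishes at $\zeta$, equals one at the neighbors of $\zeta$, and is at least $c\ln\ell$ on the outer boundary [13]. The maximum principle gives $\varphi(x)\le C\Phi/\ln\ell$, and hence $\psi(x)\le C\bar\psi(x)/\ln\ell$. By Eq. (16),

$$\Lambda_0\ge\ln\ln\ell-C.\tag{21}$$

Isolated traps attain this bound. Take $b=0$ and a large integer $q$. Let $\Omega$ be the square $|x_1|,|x_2|\le kq+\lfloor q/2\rfloor$ with the sites of $q\mathbb Z^2$ removed. It contains a trap-free square of side $q-1$, so $\ell\ge cq$. Since $d\le q$ everywhere, Eq. (18) gives $\ell^2\le Cq^2\ln2q$.

We first show that exits through the outer wall become negligible as $k\to\infty$. Let $\chi$ be the positive periodic ground state of the infinite trap array, with eigenvalue $\lambda_\infty>0$. Green's identity reads

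$$(\mu-\lambda_\infty)\langle\chi\rangle=\sum_{x\in\Omega,\;x+e\in A}\psi(x)\chi(x+e).$$

Using the restriction of $\chi$ to $\Omega$ as a trial function then shows that $\mu\to\lambda_\infty$. The function $\chi$ is bounded below on the outer wall, which contains no traps. Hence the probability that $X_*$ is adjacent to this wall tends to zero.

For a set $S$ of cells with $w_S={\rm Prob}(X_*\in S)$, Eq. (10) and Jensen's inequality give

$$\mathbb E\Big[\ln\frac{\bar\psi(X_*)}{\psi(X_*)};\,X_*\in S\Big]\le w_S\ln\Big(\frac{\ell^2}{w_S}\sum_S\varepsilon\bar\psi\Big).$$

For the cells along the wall, the right-hand side tends to zero. For the neighbors of traps, $\sum_S\varepsilon\bar\psi\le Cq^{-2}$, because $\bar\psi$ varies by a bounded factor over one period. Thus, for large $k$,

$$\Lambda_0\le\ln(\ell^2/q^2)+C\le\ln\ln\ell+C .$$

### B. The strongest divergence

For the upper bound we construct an almost subharmonic function that is close to $\ln\varphi$ at the absorber and exceeds $\ln(\varphi/\ell)$ everywhere. Let $\nabla_i\varphi(x)=[\varphi(x+e_i)-\varphi(x-e_i)]/2$, and define on $\Omega$

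$$V=(\nabla_1\varphi,\nabla_2\varphi,\sqrt\lambda\,\varphi),\qquad m=\max(\ell^{-1},d^{-7/6}),\qquad F=\ln\max(|V|,m\varphi).$$

The term $m\varphi$ keeps the logarithm regular at critical points of $\varphi$. The definitions and Eq. (19) give

$$m\ge r^{-7/6},\qquad\langle m^2\rangle\le C\mu,\qquad-\ln\ell\le F-\ln\varphi\le C.\tag{22}$$

Let $\mathcal L_0$ be the operator $\mathcal L$ with $b=0$. We show that, at every $x\in\Omega$,

$$\mathcal L_0F\ge-Cm^2.\tag{23}$$

If $d(x)<R_0$, the increments of $F$ are bounded and $m\ge c$, so Eq. (23) holds. Otherwise $\mathcal L_0=\Delta$ at $x$. It then suffices to estimate the Laplacian of the branch that realizes the maximum at $x$. We normalize $\varphi(x)=1$ and distinguish two cases.

*Small gradient, $|V(x)|<m(x)$.* By Eq. (14), the one-sided differences of $\varphi$ at $x$ are at most $m+Cr^{-2}\le Cm$. Expanding the logarithm gives $\Delta\ln\varphi\ge-\lambda-Cm^2$.

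If $m(x)=1/\ell$, then $\Delta\ln m\ge0$. If not, let $\zeta\in A$ be nearest to $x$. Then $\ln m(y)\ge-\frac76\ln|y-\zeta|$, with equality at $y=x$. The right-hand side is harmonic in the continuum, so its lattice Laplacian is $O(d^{-4})$. Equation (23) follows in either case.

*Large gradient, $|V(x)|\ge m(x)$.* Here $\Delta V=-\lambda V$ holds exactly. By Eq. (14),

$$V(x\pm e_i)-V(x)=\pm\nabla_iV+O(r^{-3}),\qquad\nabla_iV=O(r^{-2}).$$

Since $|V|\ge r^{-7/6}$, the relative increments of $V$ are $O(r^{-5/6})$. Taylor's formula yields

$$\Delta\ln|V|=-\lambda+\frac{Q}{|V|^4}+O(r^{-5/2}),\qquad Q=\sum_{i=1}^2\Big[|V|^2|\nabla_iV|^2-2(V\cdot\nabla_iV)^2\Big].\tag{24}$$

The cubic remainder is $O(r^{-5/2})$, and the error in the quadratic term is $O(r^{-5}/|V|^2)=O(r^{-8/3})$.

The symmetric matrix $\nabla_i\nabla_j\varphi$ has trace $-\lambda+O(r^{-3})$. At the cost of another error $O(r^{-8/3})$, we may replace it by $H-\frac\lambda2\mathbb 1$, where $H$ is its traceless part. In two dimensions $H^2=\sigma^2\mathbb 1$ for some $\sigma\ge0$. With $w=(\nabla_1\varphi,\nabla_2\varphi)$, the numerator becomes

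$$\begin{aligned}Q&=(|w|^2+\lambda)\big(2\sigma^2+\tfrac12\lambda^2+\lambda|w|^2\big)-2\big|(H+\tfrac12\lambda)w\big|^2\\&=\lambda\big[2\sigma^2-2\,w\cdot Hw+|w|^4+\lambda|w|^2+\tfrac12\lambda^2\big].\end{aligned}$$

This is non-negative, because $w\cdot Hw\le\sigma|w|^2$. Since $\lambda$ and $r^{-5/2}$ are both at most $m^2$, Eq. (23) is established.

It remains to include the drift. Put $c_i(x)=e^{b\cdot x}[\varphi(x)+\varphi(x+e_i)]$ if both cells lie in $\Omega$, and $c_i(x)=0$ otherwise. Combining the two directions of each bond gives

$$\langle\mathcal LF-\mathcal L_0F\rangle=\sum_{i=1}^2(e^{b_i}-1)\sum_xc_i(x)\,[F(x+e_i)-F(x)].$$

Let $t=\max(s,m)\ge1/\ell$, and write $F=\ln(\varphi/\ell)+G$. Then $0\le G\le\ln(3\ell t)$. The increments of $\ln\varphi$ are at most $4s$.

The terms containing $G$ are summed by parts, using

$$|c_i(x)-c_i(x-e_i)|\le C\psi(x)\,t(x).$$

This estimate also holds next to the absorber, where $s\ge1$. With Eqs. (17) and (22) we find

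$$|\langle\mathcal LF-\mathcal L_0F\rangle|\le\frac C\ell\,\langle t\ln(3\ell t)\rangle\le\frac{C}{\ell^2}\,\langle(\ell t)^{4/3}\rangle\le C\mu .$$

Thus $\langle\mathcal LF\rangle\ge-C\mu$, and Eq. (11) gives $\mathbb EF(X_0)\le\mathbb EF(X_*)+C$. By Eq. (22), this means $\mathbb E\ln[\varphi(X_0)/\varphi(X_*)]\le\ln\ell+C$. Replacing $\varphi$ by $\psi$ adds $\mathbb E\,b\cdot(X_0-X_*)=O(1)$. Hence

$$\Lambda_0\le\ln\ell+C.\tag{25}$$

Equations (13), (21) and (25) prove Eq. (2).

Adding a background brings the ratio of two densities closer to one. Therefore $|\Lambda|\le\mathbb E\,|\ln[\psi(X_0)/\psi(X_*)]|$, which is at most $\Lambda_0+C$ by Eq. (16). The upper bound thus holds for all $\rho_B$.

### C. Connected absorbers

Remove from the complex plane the closed unit squares centered at the cells of $A$. For a connected absorber, the remaining domain $U$ is simply connected. The distance $\delta$ to its boundary satisfies $d/2\le\delta\le d$ on $\Omega$.

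For $y\in\Omega$, let $f_y$ map $U$ conformally onto the unit disc with $f_y(y)=0$. Put

$$g_y=1-|f_y|^2,\qquad h_y=\ln|f_y'| .$$

Koebe's theorems [14] state that $\delta|f_y'|\le g_y\le4\delta|f_y'|$, and that $|f'_y|$ varies by a bounded factor on any disc of radius $\frac34\delta(z)$ about $z\in U$. Cauchy's estimates then show that the $k$th derivatives of the harmonic function $h_y$ are $O(\delta^{-k})$. They also show that the fourth derivatives of $g_y$ are $O(g_y\delta^{-4})$.

The continuum Laplacian of $g_y$ equals $-4|f_y'|^2$. Setting $g_y=0$ on $A$, we obtain on $\Omega$

$$\tfrac14\sum_eg_y(x+e)+|f_y'(x)|^2\le e^{W(x)}g_y(x),\qquad W=Cd^{-4}.\tag{26}$$

For $d\ge R_0$ this is Taylor's formula. For $d<R_0$ it holds because each term on the left is at most $Cg_y(x)$. Here we use that a bond between two cells of $\Omega$ stays at distance at least $1/2$ from $\partial U$.

Iterating Eq. (26) gives

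$$g_y(x)\ge\sum_\gamma|f_y'(\gamma_0)|^2\,4^{-n}e^{-W(\gamma)},\tag{27}$$

where the sum runs over all paths $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Omega$ that end at $x$, and $W(\gamma)=\sum_{j=0}^nW(\gamma_j)$.

We now attach a random base point $Y$ to the walk. Given $X_0$, it is chosen uniformly among the $\nu(X_0)\asymp d(X_0)^2$ cells within distance $d(X_0)/4$ of $X_0$, independently of the steps. Koebe's estimates give

$$|f_Y'(X_0)|\asymp1/d(X_0),\qquad g_Y(X_*)\asymp|f_Y'(X_*)|.\tag{28}$$

The joint probability of the base point $y$ and of a path $\gamma$ absorbed from $x=\gamma_n$ is

$$\Pi(y,\gamma)=\frac{\psi(\gamma_0)}{\nu(\gamma_0)}\;\frac{e^{b\cdot(x-\gamma_0)}}{Z^n}\;\frac{\varepsilon(x)}{Z}.$$

We compare it with a weight that is generated backwards from the exit cell,

$$\tilde\Pi(y,\gamma)=\frac{\varepsilon(x)\psi(x)}{\mu}\;K(y-x)\;\frac{|f_y'(\gamma_0)|^2\,4^{-n}e^{-W(\gamma)}}{g_y(x)}.$$

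Here $K(z)\asymp\ell^{-2}e^{-|z|/\ell}$ is normalized to one on $\mathbb Z^2$. By Eqs. (27) and (10), $\tilde\Pi$ has total mass at most one. Along the walk,

$$\begin{aligned}\ln\frac{\Pi}{\tilde\Pi}={}&\ln\frac{\psi(X_0)}{\psi(X_*)}+\ln g_Y(X_*)+\ln\frac{\mu}{ZK(Y-X_*)}-\ln\big[\nu(X_0)|f_Y'(X_0)|^2\big]\\&+b\cdot(X_*-X_0)-T\ln\frac Z4+\sum_{n=0}^TW(X_n).\end{aligned}$$

Each term after the first two has bounded mean absolute value:

- For the term with $K$, use $|Y-X_*|\le2|X_0-X_*|+1$ and Eq. (12).
- The term with $\nu$ is bounded by Eq. (28).
- The two drift terms are controlled by Eqs. (9) and (12).
- The sum over $W$ is controlled by Eqs. (10) and (19).

To evaluate $\ln g_Y(X_*)\simeq h_Y(X_*)$, write

$$h_Y(X_*)=h_Y(X_0)+\frac1Z\sum_{n=0}^T\mathcal Lh_Y(X_n)+M .$$

The variable $M$ is the final value of a martingale with increments $O(1/d(X_n))$. Since $h_y$ is harmonic, $|\mathcal Lh_y|\le C(d^{-4}+|b|/d)$ uniformly in $y$. By Eqs. (10), (19) and (20), the sum is therefore $\simeq0$, and

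$$\mathbb EM=0,\qquad\mathbb EM^2\le C\mu^{-1}\langle d^{-2}\rangle\le C\ln\ell.\tag{29}$$

Moreover, $h_Y(X_0)\simeq-\ln\ell$ by Eqs. (28) and (20). We arrive at

$$\ln\frac{\psi(X_0)}{\psi(X_*)}\simeq\ln\ell-M+\ln\frac{\Pi}{\tilde\Pi}.\tag{30}$$

Jensen's inequality gives $\mathbb E\ln(\Pi/\tilde\Pi)\ge0$, so $\Lambda_0\ge\ln\ell-C$. Together with Eq. (25), this proves Eq. (3). In particular, the upper bound in Eq. (2) is sharp.

### D. Crossover induced by a background density

We keep the absorber connected and take $\rho_B>0$. Equations (25) and (30) show that $\mathbb E\ln(\Pi/\tilde\Pi)\le C$. The negative part of this logarithm has mean at most $\mathbb E(\tilde\Pi/\Pi)\le1$. Hence $\ln(\Pi/\tilde\Pi)\simeq0$, and Eq. (30) sharpens to

$$\ln\frac{\psi(X_0)}{\psi(X_*)}\simeq\ln\ell-M.\tag{31}$$

Put $\theta=\ln[u(X_0)/\rho_B]$ and $z^+=\max(z,0)$. Since $0\le\ln(1+e^z)-z^+\le\ln2$, Eq. (31) gives

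$$\Lambda=\mathbb E\big[\theta^+-(\theta-\ln\ell+M)^+\big]+O(1).\tag{32}$$

Dropping $M$ changes this expression by at most $\mathbb E|M|\le C\sqrt{\ln\ell}$. What remains under the average is

$$\theta^+-(\theta-\ln\ell)^+=\min(\theta^+,\ln\ell)=\ln\min\Big(\ell,\frac{\rho(X_0)}{\rho_B}\Big)+O(1).$$

This proves Eq. (4).

Suppose finally that $\rho\le\ell^{1-\eta}\rho_B$ everywhere. Then

$$(\theta-\ln\ell+M)^+\le(M-\eta\ln\ell)^+\le\frac{M^2}{4\eta\ln\ell},$$

and Eq. (29) bounds the mean of the right-hand side by $C/\eta$. In this regime,

$$P=\kappa\Big\langle\ln\frac{\rho}{\rho_B}\Big\rangle+O(\kappa/\eta).\tag{33}$$

## VI. Discussion

The chain of Ref. [3] is contained in these results. Take a rectangle of length $L$ with the drift along this side, and let its width tend to infinity. The mode factorizes, and $\mu\Lambda_0=-\langle\mathcal L\ln\psi\rangle$ splits into a longitudinal and a transverse part. The transverse part vanishes in the limit. With ${\rm Pe}=|v|L/D$ one has $\ell\asymp L/[a(1+{\rm Pe})]$, so that

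$$P=\kappa\ln\frac{L}{a\,(1+{\rm Pe})}+O(\kappa)$$

at all Péclet numbers. The two cases of Eq. (1) are thus limits of the single law (3). The system size and the drift enter this law only through the escape rate, and so does the shape of the wall.

For a square of side $L$ with the drift along a side, Eq. (33) gives

$$P=\kappa\ln\frac{(1+{\rm Pe})\,\mathcal N}{\mathcal N^{(\infty)}}+O(\kappa/\eta),\qquad\mathcal N^{(\infty)}=\rho_BL^2,$$

for $\mathcal N\ge\mathcal N^{(\infty)}$. For small Pe this agrees with the chain. For large Pe, the final formula in the arXiv version of Ref. [3] has ${\rm Pe}^{-1}$ under the logarithm. Inserting that paper's estimate of the total entropy into its preceding equation gives Pe instead, as found here.

Equation (4) joins the two regimes that were treated separately for the chain. As $\mathcal N$ decays like $e^{-\kappa t}$, the specific entropy production stays near $\kappa\ln\ell$ while the typical density is well above $\ell\rho_B$. It then decreases with slope $-\kappa^2$, to leading order, until the density approaches the background. In the final stage our estimates only give $P=O(\kappa)$, and the small-amplitude expansion of Ref. [3] is more precise.

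The lower bound (21) shows that no arrangement of absorbing cells in the plane restores the finite value $P=\kappa$ in the macroscopic limit. Breaking the absorber into isolated traps can weaken the divergence to a double logarithm, but no further.

Two questions remain open. We have not shown that the error $\sqrt{\ln\ell}$ in Eq. (4) is necessary, although Eq. (32) identifies its source as the fluctuation of $\ln|f'|$ at the wall. Also, the sign of $Q$ in Eq. (24) and the conformal map in Sect. V C are specific to two dimensions. Wolff's examples of harmonic measure in three dimensions [15] suggest that the coefficient of $\ln\ell$ depends there on the roughness of the wall.
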